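\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.3in]{geometry}

\title[The Shells of Extremal Type~II Codes]
 {Signed Weight Enumerators \\ and the Shells of Extremal Type~II Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand\F{\mathbb{F}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\wt{wt}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
We show that an extremal Type~II code whose length is divisible by~$24$
is generated by its codewords of any one nontrivial weight.
For an extremal Type~II code of arbitrary length~$n$ we prove the same
for every nontrivial weight other than the seven smallest and seven largest,
and, when $n\le 904$, for every one other than the smallest and the largest.
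We also show that the two smallest nonzero weights together always suffice,
and that the minimal weight suffices in lengths $80$ and~$104$.
The main tool is an estimate, uniform in~$n$, for the sum of
a character of the code over a shell.
\end{abstract}
\maketitle

\section{Introduction}

Among Type~II lattices, and likewise among Type~II codes, the extremal
objects have a generating function that is forced by invariance.
A Type~II (doubly even self-dual) code $C\subset\F_2^n$ is \emph{extremal}
if its minimal weight is $d=4\lfloor n/24\rfloor+4$, the largest value
allowed by~\cite{MS73}. Its weight enumerator
\begin{equation}
W_C(x,y)=\sum_{w}A_w\,x^{n-w}y^w
\end{equation}
then depends only on~$n$, so we know the size $A_w$ of each \emph{shell}
$C_w=\{c\in C:\wt(c)=w\}$. Call the shell \emph{nontrivial} if $4\mid w$
and $d\le w\le n-d$. A configuration result asserts that such a shell
generates~$C$.

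Elkies and Kominers \cite{EK11,EK15} used harmonic weight enumerators to
prove that $C_d$ generates~$C$ for $n=8$, $24$, $32$, $48$, $56$, $72$,
and~$96$. The closest result on the other shells is due to
Harada~\cite[Theorem~2]{Har14}, who extended a series of papers on
self-orthogonal $5$-designs: for $n=24m$ with $m\le6$, every nontrivial
shell generates~$C$, with the possible exception of $(n,w)=(144,72)$.
In length~$80$, Harada and Munemasa~\cite{HM15} checked that $37$ particular
codes are generated by their minimal words. For lattices, generation by
the first two shells is known in ranks $40$, $80$, and~$120$
\cite{Oze89,KA08}, and generation by the second shell in ranks $40$, $72$,
and~$80$ \cite{EK10,Kom26}. These proofs treat one length or rank at a time.
The design property that they start from supplies a bounded number of
equations, while the number of unknowns grows with~$n$.

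Here we weight the codewords by characters instead of harmonic polynomials
of small degree. For $v\in\F_2^n$ this gives the \emph{signed weight
enumerator}
\begin{equation}\label{eq:signed}
\sum_w f_w(v)\,x^{n-w}y^w,\qquad f_w(v)=\sum_{c\in C_w}(-1)^{(c,v)}.
\end{equation}
Because $C$ is self-dual, $C_w$ generates $C$ if and only if $f_w(v)<A_w$
for all $v\notin C$. We estimate $f_w(v)/A_w$ for all $n$ and $w$ at once,
and obtain the following results for every extremal Type~II code~$C$.
\begin{itemize}
\item If $24\mid n$, then \emph{every} nontrivial shell generates $C$
 (Theorem~\ref{thm:24}).
\item For any $n$, the shell $C_w$ generates $C$ if $4\mid w$ and
 $d+28\le w\le n-d-28$. For $n\le904$ it is enough that $4\mid w$ and
 $d<w<n-d$ (Theorem~\ref{thm:all}).
\item For any $n$, the set $C_d\cup C_{d+4}$ generates $C$
 (Theorem~\ref{thm:two}).
\item If $n=80$ or $104$, then every nontrivial shell generates $C$
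 (Theorem~\ref{thm:80}).
\end{itemize}
The first result removes both restrictions from Harada's theorem.
The others apply to many codes that are known to exist. The extreme shells
cannot be included in general, since they may fail to generate in lengths
$16$ and~$40$. The cases that we leave open are listed at the end of the paper.

In Section~\ref{sec:signed} we express $f_w(v)$ through the numbers of
light words in the coset $v+C$. In Section~\ref{sec:estimate} we deduce the
estimate for $f_w(v)/A_w$. The last three sections apply it to arbitrary
lengths, to lengths divisible by~$24$, and to lengths $80$ and~$104$.
All decimal constants are rounded in the safe direction, and can be checked
with a hand calculator.

\section{Signed Weight Enumerators}\label{sec:signed}

\subsection{Preliminaries}
From now on $C$ is an extremal Type~II code, and
$$
n=24m+8r\quad(0\le r\le 2),\qquad d=4m+4,\qquad h=n/4,\qquad
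N=h-2m-2=4m+2r-2 .
$$
We write $(a)_j=a(a-1)\cdots(a-j+1)$, and $[z^l]F$ for the coefficient of
$z^l$ in~$F$. We use two known facts. Zhang~\cite{Zha99} proved that
\begin{equation}\label{eq:zhang}
m\le153,\ 158,\ 163\quad\text{for } r=0,\ 1,\ 2 \text{ respectively.}
\end{equation}
Mallows and Sloane~\cite{MS73} showed that in the same three cases $A_d$ equals
\begin{equation}\label{eq:Ad}
\frac{(n)_5\,(5m-2)!}{(m-1)!\,d!},\qquad
\frac{n(n-1)(n-2)(n-4)\,(5m)!}{4\,m!\,d!},\qquad
\frac{3n(n-2)\,(5m+2)!}{2\,m!\,d!}.
\end{equation}

Our theorems are immediate for $n=8$, and are contained in~\cite{Har14}
for $n=24$. For $n=16$ they amount to saying that $C_8$ generates~$C$.
This holds for $e_8\oplus e_8$ because the pairs of words of weight~$4$
generate it, and for $d_{16}^+$ because every word outside the
index-$2$ subcode $d_{16}$ has weight~$8$.
\emph{We therefore assume that $n\ge32$}, that is, that $m\ge1$ and $m+r\ge2$.

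For a word $c$ of weight $w$, let $K_s(w)$ be the average of $(-1)^{(c,u)}$
over all words $u$ of weight~$s$. These normalized Krawtchouk polynomials
satisfy $K_0=1$ and
\begin{equation}\label{eq:kraw}
(n-s)K_{s+1}(w)=(n-2w)K_s(w)-sK_{s-1}(w).
\end{equation}

\begin{lemma}\label{lem:kraw}
Let $d\le w\le n/2$ and $s<d/2$. Then $|K_s(w)|\le(2/3)^{\min(s,3)}$.
If $r=0$ and $s\ge4$, then $|K_s(w)|\le16/81$.
\end{lemma}

\begin{proof}
Put $\xi=n-2w$, so that $0\le\xi\le2(n-4)/3$. For $s\le3$ the claim follows from
$K_1=\xi/n$, $K_2=(\xi^2-n)/(n)_2$, and $K_3=\xi(\xi^2-3n+2)/(n)_3$.
If $r=0$ then $\xi\le 2n/3-8$, and \eqref{eq:kraw} gives $|K_4|\le16/81$.
Finally, if $|K_s|\le c$ and $|K_{s-1}|\le3c/2$, then \eqref{eq:kraw} gives
$|K_{s+1}|\le c$, because $\xi\le n-4s$.
\end{proof}

\subsection{Expansion in Terms of the Coset}
Let $v\in\F_2^n$ have weight of parity $\eps\in\{0,1\}$, and let $B_j(v)$ be
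the number of words of weight $j$ in $v+C$. Since $C$ contains the
all-$1$s word,
\begin{equation}\label{eq:sym}
f_{n-w}(v)=(-1)^\eps f_w(v).
\end{equation}
Hence there are unique numbers $\gamma_k(v)$ such that
$$
\sum_l f_{4l}(v)z^l=\sum_{k=0}^{h/2-\eps}\gamma_k(v)P_k,
\qquad P_k=z^k(1-z)^{h-2k-\eps}(1+z)^\eps .
$$
The coefficients of the $P_k$ are
\begin{equation}\label{eq:Pk}
[z^l]P_k=(-1)^{l-k}\binom{h-2k}{l-k}\Bigl(\frac{h-2l}{h-2k}\Bigr)^{\eps}.
\end{equation}
Define
\begin{equation}\label{eq:kappa}
\kappa_k(j)=2^{6k-h}\,[y^{h-2k-j}]\,
 \frac{(1+y)^4(1+y^2)^{6k-h}}{(1-y^4)^{4k+1}},
\qquad
\beta_k^\eps=\frac{h-2\eps k}{h-k}\binom{h-k}{k}.
\end{equation}
Note that $\kappa_k(j)\ge0$ if $6k\ge h$, and that $\kappa_k(j)=0$ if $j>h-2k$.

\begin{prop}\label{prop:expand}
We have $\gamma_k(v)=\sum_j\kappa_k(j)B_j(v)$ for all $k$, and
$\gamma_k(v)=\beta_k^\eps$ for $k\le m$. For $m<l\le h/2-\eps$,
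\begin{equation}\label{eq:expand}
f_{4l}(v)=\sum_{k=m+1}^{l}\bigl(\gamma_k(v)-\beta_k^\eps\bigr)\,[z^l]P_k .
\end{equation}
\end{prop}

\begin{proof}
Division by $(1-z)^{h-\eps}(1+z)^\eps$ takes $P_k$ to $\tau^k$, where
$\tau=z/(1-z)^2$. Taking residues, we find that the coefficient of $P_k$ in the
formal expansion of the constant $1$ is
$[z^k](1+z)^{1-\eps}(1-z)^{2k-h-1+\eps}=\beta_k^\eps$.
Since $\sum_lf_{4l}(v)z^l\equiv1\bmod z^{m+1}$, the last two claims follow.

By discrete Poisson summation, $B(y)=\sum_jB_j(v)y^j$ is the value of the form
\eqref{eq:signed} at $\bigl((1+y)/\sqrt2,(1-y)/\sqrt2\bigr)$.
With $\sigma=y(1+y^2)/(1-y^2)^2$, this says that
$$
B(y)=(1-y^2)^{2h-2\eps}(1+6y^2+y^4)^\eps
 \sum_k2^{h-6k-2\eps}\gamma_k(v)\,\sigma^{h-2k-\eps}.
$$
We have $\sigma'/\sigma=(1+6y^2+y^4)/(y(1-y^4))$, so taking residues again gives
$$
\gamma_k(v)=2^{6k-h}[y^{h-2k}]\,B(y)\,
 \frac{(4y+4y^3)^\eps(1+6y^2+y^4)^{1-\eps}(1+y^2)^{6k-h}}{(1-y^4)^{4k+1}}.
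$$
All exponents in $B(y)$ have parity $\eps$, and $h$ is even. We may thus
replace the product of the first two factors in the numerator by $(1+y)^4$.
\end{proof}

\subsubsection*{Remark}
That the light words of a coset determine its weight distribution is due to
Delsarte~\cite{Del73}. The inversion above is of the kind used in~\cite{MS73},
and for shadows by Rains~\cite{Rai98}.

\subsection{Growth of the Coefficients}
A coset contains at most one word of weight less than $d/2$. We next show that
the contribution of any other word to $\gamma_k$ grows more slowly with $k$
than $\binom n{4k}$ does. Set
$$\theta=7/16 .$$

\begin{lemma}\label{lem:growth}
If $k\ge m+1$ and $j\ge d/2$, then
$\kappa_{k+1}(j)\binom n{4k}\le\theta\,\kappa_k(j)\binom n{4k+4}$.
\end{lemma}

\begin{proof}
Let $g(I,a,b)=[T^I](1-T)^{-a}(1+T)^{-b}$, which is nonnegative when $a\ge b\ge0$.
Applying the operator $T\frac d{dT}\bigl(T\frac d{dT}+a+b\bigr)$ to this series,
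we obtain
\begin{equation}\label{eq:contig}
I(I+a+b)\,g(I,a,b)=a(a+1)\,g(I-1,a+2,b)-b(b+1)\,g(I-1,a,b+2).
\end{equation}
Put $p=h-2k$ and $a=4k+1$. As $(1+y)^4=(1+y^2)^2+4y(1+y^2)+4y^2$, the number
$\kappa_k(j)$ is a positive combination of terms $g=g(I,a,b)$ with
$|b-p|\le1$ and $2I+a+b=n/2-j$. To pass to $\kappa_{k+1}(j)$ we replace each $g$
by $64g_2$, where $g_2=g(I-1,a+4,b-2)$. We compare these termwise, and may
assume that $I\ge1$, so that $b\ge5$. Note that $a-b\ge6k-h\ge2$.

Let $E=I(I+a+b)$ and $g_1=g(I-1,a+2,b)$. Expanding a factor $(1+T)^2$ shows that
$g\ge2g(I-1,a,b+2)$ and that $g(I,a+2,b-2)=g+4g_1$. Thus \eqref{eq:contig},
applied at $(a,b)$ and at $(a+2,b-2)$, yields
\begin{align*}
a(a+1)g_1&\le\bigl(E+\tfrac12b(b+1)\bigr)g,\\
(a+2)(a+3)g_2&=Eg+\bigl(4E+(b-1)(b-2)\bigr)g_1 .
\end{align*}
Therefore $4(a+3)_4\,g_2\le Xg$, where, with $Y=4E+(a+b)^2=(n/2-j)^2$,
$$
X=4E\bigl(Y-(a-b)(2b-1)+2\bigr)+2(b+1)_4\le4EY+2(p+\tfrac12)^4 .
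$$
Let $V=2h-2k-1$. We have
$\binom n{4k+4}/\binom n{4k}=(2V+2)_4/(a+3)_4\ge16V^4/(a+3)_4$,
so it suffices to prove that $X\le\theta V^4$.

Let $R=(n-d)/2$. Then $Y\le R^2$, $V\le R$, and $a+b\ge3h-1-V\ge\frac95R-V$.
Hence
$$
4EY\le R^2\bigl(R^2-(\tfrac95R-V)^2\bigr)\le\tfrac9{25}V^4,
$$
because $1-(\frac95-t)^2-\frac9{25}t^4$ increases on $[0,1]$ and vanishes at $t=1$.
Moreover
$$
\frac{p+\frac12}{V}=\frac{p+\frac12}{h+p-1}\le\frac{N+\frac12}{h+N-1}\le\frac{13}{30}.
$$
Since $\frac9{25}+2(\frac{13}{30})^4<0.431<\theta$, the lemma follows.
\end{proof}

\section{Character Sums over a Shell}\label{sec:estimate}

\subsection{The Basic Estimate}
By \eqref{eq:sym} it is enough to estimate $f_w$ for $w\le n/2$. We write
$$
w=4l=d+4\nu,\qquad 0\le\nu\le N/2 .
$$
Put $\gamma_k^*(v)=\sum_{j\ge d/2}\kappa_k(j)B_j(v)$ and $\beta=\beta^0_{m+1}$,
and let $\Gamma$ be the largest of $\beta$ and the numbers
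$\gamma^*_{m+1}(v)$ for $v\in\F_2^n$. By \eqref{eq:Ad}, the ratio $\beta/A_d$ equals
\begin{equation}\label{eq:beta}
\frac{24\,(4m+3)_5}{(n)_5},\qquad\frac{4\,(4m+3)_3}{(n-1)(n-2)(n-4)},\qquad
\frac{4m+3}{36m+21}
\end{equation}
for $r=0,1,2$ respectively, and so is less than $1/8$. Since
$0\le\gamma^*_{m+1}(v)\le\gamma_{m+1}(v)=f_d(v)+\beta^\eps_{m+1}$, we have
\begin{equation}\label{eq:Gamma}
\Gamma\le\tfrac98A_d\qquad\text{and}\qquad f_d(v)\ge-\tfrac18A_d .
\end{equation}
Next define
$$
\zeta=\frac{\binom nd}{\binom n{d+4}},\qquad
S_\nu=\frac{A_w/\binom nw}{A_d/\binom nd},\qquad
U(k,l)=\binom{h-2k}{l-k}\frac{\binom n{4k}}{\binom n{4l}},
$$
and
$$
M_1=\max(\theta,N\zeta),\qquad
M_\nu=\sum_{i=0}^{\min(\nu,\,m+r-2)}\theta^i\,U(m+1+i,l)\quad(\nu\ne1).
$$

Fix $v\notin C$, and let $s$ be the minimal weight of $v+C$.
If $s<d/2$, let $K(w)=K_s(w)$, and let $\bar\gamma_k$ be the average of
$\gamma^*_k(u)$ over all words $u$ of weight $s$. If $s\ge d/2$, let $K(w)=0$ and
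$\bar\gamma_k=\beta_k^\eps$.

\begin{theorem}\label{thm:estimate}
For $m<l\le h/2-\eps$ we have
\begin{equation}\label{eq:diff}
f_w(v)-K(w)A_w=\sum_{k=m+1}^l\bigl(\gamma_k^*(v)-\bar\gamma_k\bigr)[z^l]P_k .
\end{equation}
Whenever $S_\nu>0$,
\begin{equation}\label{eq:estimate}
\Bigl|\frac{f_w(v)}{A_w}-K(w)\Bigr|\le\frac\Gamma{A_d}\cdot\frac{M_\nu}{S_\nu}.
\end{equation}
The left-hand side vanishes if $s\le5-2r$ and $s<d/2$.
If $s=2$, then $M_\nu$ may be replaced by $U(m+1,l)$.
\end{theorem}

\begin{proof}
If $s\ge d/2$, then \eqref{eq:diff} is \eqref{eq:expand}. Suppose that $s<d/2$,
and that $u$ is any word of weight $s$. All other words of $u+C$ have weight at
least $d-s$, so $\gamma_k(u)=\kappa_k(s)+\gamma^*_k(u)$. The average of $f_w(u)$
over these $u$ is $K_s(w)A_w$. Subtracting the average of \eqref{eq:expand} from
its instance at $v$ gives \eqref{eq:diff}. Here only the terms with
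$h-2k\ge d-s$ can be nonzero, which will give the last two assertions.

If $\eps=1$ and $l=h/2$, then $f_w(v)=K(w)=0$. Otherwise we use \eqref{eq:diff}.
Call a sequence $(g_k)_{k>m}$ \emph{admissible} if
$$
0\le g_{m+1}\le\Gamma,\qquad
0\le g_{k+1}\tbinom n{4k}\le\theta g_k\tbinom n{4k+4},\qquad
g_k=0\ \text{ for }k\ge2m+r .
$$
By Lemma~\ref{lem:growth} the sequence $(\gamma^*_k(v))$ is admissible, and so is
$(\bar\gamma_k)$ when $s<d/2$. When $s\ge d/2$, the terms
\begin{equation}\label{eq:betaterm}
\beta_k^\eps\,[z^l]P_k=(-1)^{l-k}\frac{(h-2\eps l)\,(h-k-1)!}{k!\,(l-k)!\,(h-k-l)!}
\end{equation}
alternate in sign. They decrease in absolute value as $k>m$ increases, since
$$
(l-k)(h-k-l)\le\tfrac14(h-2k)^2\le(k+1)(h-k-1).
$$
Their sum therefore lies between $0$ and the first term. So for the given $l$ we
may replace $(\bar\gamma_k)$ in \eqref{eq:diff} by an admissible sequence
supported at $k=m+1$.

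The $k$-th terms of two admissible sequences differ by at most
$\Gamma\theta^{k-m-1}\binom n{4k}/\binom nd$. With \eqref{eq:Pk} this proves
\eqref{eq:estimate} for $\nu\ne1$, and its variant for $s=2$. For $\nu=1$, an
admissible sequence contributes $g_{m+2}-N'g_{m+1}$, where $N'=N-2\eps$. This
lies between $-N'\Gamma$ and $\max(0,\theta/\zeta-N')\Gamma$, in an interval of
length at most $\Gamma M_1/\zeta$.
\end{proof}

\subsection{Upper Bounds for $M_\nu$}
Write $k=m+1+i$ and $l'=h+1-l$, and put
$$
\alpha(k,l)=\frac{l'-k}{l-k}\Bigl(\frac l{l'}\Bigr)^4,\qquad
\Lambda_\nu=\frac{4\,l^4}{5\,l'^3}=\frac{4(m+1+\nu)^4}{5(5m+2r-\nu)^3},
$$
$$
\mu_k=0.0011(h+1)+\frac{5-2r}{30}+\frac i5 .
$$

\begin{lemma}\label{lem:U}
Let $m+1\le k\le(h+1)/3$ and $k<l\le h/2$. Then:
\begin{enumerate}
\item $U(k,l)/U(k,l-1)\le\alpha(k,l)\le\Lambda_\nu/(l-k)$.
\item $\alpha(k,l)\le\max\bigl(1,\mu_k/(l-k)\bigr)$, and
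 $U(k,l)\le\max\bigl(1,\exp(\mu_k-1)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\binom n{4l-4}/\binom n{4l}=(4l)_4/(4l')_4\le(l/l')^4$
and $k\ge l'/5$.

For part (2), regard $l$ as a real variable. Put $\omega=l/(h+1)<\frac12$ and
$q=k/(h+1)\in[\frac16,\frac13]$. The inequality $\alpha(k,l)\le1$ is equivalent to
\begin{equation}\label{eq:D}
\omega-D(\omega)\ge q,\qquad\text{where }\
D(\omega)=\omega^2\cdot\frac{\omega^2}{\omega^2+(1-\omega)^2}.
\end{equation}
On $[0,\frac12]$ both factors of $D$ are increasing and convex, so
$\omega-D(\omega)$ is concave. It is also increasing, as it equals
$\eta(1-\eta)/(1-2\eta)$ with $\eta=\omega(1-\omega)$. The value $l=k+\mu_k$
corresponds to $\omega=q+0.0011+\frac15(q-\frac16)$. For this $\omega$,
\eqref{eq:D} holds at $q=\frac16$, where $D(\omega)<0.0011$, and at $q=\frac13$,
where $D(\omega)<0.0343$. By concavity it holds for all $q$ in between.
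Thus $\alpha(k,l)\le1$ for $l\ge k+\mu_k$.

Since $l'-k\ge l'/3$, the function $(l-k)\alpha(k,l)$ increases with $l$. It is
therefore at most $\mu_k$ for $l\le k+\mu_k$. Finally $U(k,k)=1$, so
$U(k,l)\le\max_e\mu_k^e/e!$. This maximum is $1$ if $\mu_k\le1$, and is at most
$\exp(\mu_k-1)$ otherwise.
\end{proof}

The quantity $\Lambda_\nu$ is increasing in $\nu$, decreasing in $r$, and convex
in $m$. Evaluating at the ends of each range, and using \eqref{eq:zhang}, we find:
\begin{equation}\label{eq:table}
\begin{array}{l|l|l}
m\le3&&\mu_k\le0.2+i/5\\
4\le m\le37&\Lambda_1\le0.3,\ \Lambda_2\le0.34,\ \Lambda_3\le0.67&\mu_k\le0.42+i/5\\
m\ge38&\Lambda_1\le1.09,\ \Lambda_7\le1.28&\mu_k\le1.2+i/5\\
m\ge38,\ r=0&\Lambda_1\le1.036,\ \Lambda_2\le1.07,\ \Lambda_3\le1.1&
\end{array}
\end{equation}
Part (1) of the lemma also gives
\begin{equation}\label{eq:Mcrude}
M_\nu\le\sum_{e=0}^\nu\theta^{\nu-e}\frac{\Lambda_\nu^e}{e!}
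 \le\theta^\nu\exp(\Lambda_\nu/\theta).
\end{equation}

\begin{prop}\label{prop:M}
\leavevmode
\begin{enumerate}
\item If $m\le37$ and $\nu\ge1$, then $M_\nu\le7/16$ and
 $U(m+1,l)\le\alpha(m+1,m+2)\le0.3$.
\item If $m\ge38$ and $\nu\ge7$, then $M_\nu\le0.12$ and $U(m+1,l)\le0.002$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $N\zeta=U(m+1,m+2)$, the bound on $M_1$ follows from the bound on $U$.

Suppose that $m\le3$. Then $i\le3$, so $\mu_k<1$ and each $U(k,l)$ is
nonincreasing in~$l$. Put $\alpha_i=\alpha(k,k+1)$.
For $n=32,48$ only $i=0$ occurs, and $\alpha_0\le0.25$.
For $n=40,56,72$ only $i\le1$ occur, with $\alpha_0<0.17$ and $\alpha_1<0.43$.
So $M_\nu\le\alpha_0+\theta\alpha_1<0.36$ for $\nu\ge2$.
For $n=64,80,88$ we have $\alpha_0<0.12$ and $\alpha_1<0.26$. The terms with
$i\ge2$ contribute at most $\theta^2$, because $i=3$ occurs only for $n=88$,
where $\alpha_2+\theta<1$. So $M_\nu<0.43$ for $\nu\ge2$.

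Suppose that $4\le m\le37$. Then $U(k,l)$ is nonincreasing in $l$ for $i\le2$. Hence
$M_2\le\frac12\Lambda_1\Lambda_2+\theta\Lambda_2+\theta^2<0.40$, and for $\nu\ge3$
$$
M_\nu\le\tfrac12\Lambda_1\Lambda_2+\tfrac12\theta\Lambda_2\Lambda_3+\theta^2\Lambda_3
 +\sum_{i\ge3}\theta^i\exp\bigl(\tfrac i5-0.58\bigr)<0.42 .
$$

Finally suppose that $m\ge38$. For $i\le5$ we have $\mu_k\le2.2$, so $U(k,l)$ is
nonincreasing from $\nu=7$ on, and is at most $1.28^{7-i}/(7-i)!$ there. Thus
$$
M_\nu\le\theta^7\exp(1.28/\theta)+\sum_{i\ge6}\theta^i\exp\bigl(\tfrac{i+1}5\bigr)
<0.058+0.062. \qedhere
$$
\end{proof}

\subsection{Lower Bounds for $S_\nu$}
We use an identity of Duursma~\cite{Duu03}. With $t=xy(x^4-y^4)$ and
$\varphi_8=x^8+14x^4y^4+y^8$, it states that
\begin{equation}\label{eq:duursma}
t(\partial_x,\partial_y)\,W_C=\text{const}\cdot t^{4m-1}\varphi_8^r .
\end{equation}
(The left-hand side is a relative invariant of Gleason's group and is divisible
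by $y^{4m-1}$. That group acts on the projective line as the octahedral group,
with orbits of sizes $6$, $8$, $12$, and $24$. So the left-hand side is divisible
by $t^{4m-1}$, and the quotient, of degree $8r$, is a multiple of $\varphi_8^r$.)

\begin{prop}\label{prop:S}
We have $S_1\ge1-(N+1)\zeta$. Moreover:
\begin{enumerate}
\item If $m\le37$, then $S_\nu\ge0.7$ for all $\nu$.
\item If $m\ge38$, then $S_\nu\ge0.24$ for $\nu\ge4$.
\item If $m\ge38$ and $r=0$, then $S_1=1-(4m+3)_5/(20m-5)_4$, $S_2\ge0.5$, and
 $S_\nu\ge0.316$ for $\nu\ge3$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $a_w=A_w/\binom nw$. The coefficient of $y^{w-1}$ on the left of
\eqref{eq:duursma} is $(n)_6\binom{n-6}{w-1}(a_w-a_{w+4})$. Hence, with $S_{-1}=0$,
$$
S_\nu-S_{\nu-1}=\frac{\binom{n-6}{4m-1}}{\binom{n-6}{4m-1+4\nu}}\,
 [z^\nu]\,(1-z)^{4m-1}\bigl((1-z)^2+16z\bigr)^r .
$$
Expanding the last factor and summing, we get $S_\nu=\sum_{i=0}^rc_i\sigma_i$,
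where $c_0=1$, each $c_i$ is positive, and
$$
\sigma_i=\sum_{e=0}^{\nu-i}(-1)^e\delta_{i,1}\cdots\delta_{i,e},\qquad
\delta_{i,e}=\frac{l'-k+1}{e}\cdot\frac{(4l-5)_4}{(4l'-1)_4}.
$$
In the formula for $\delta_{i,e}$ we take $k=m+1+i$ and $l=k+e$. This gives both
statements about~$S_1$.

We have $k\le(h+1)/3$ unless $(n,i)=(40,2)$. In that case only $l=5$ occurs,
and $\alpha(4,5)<1$. In all cases $l'-k\ge l/4$. It follows that
$e\,\delta_{i,e}$ increases with $e$. Since
$(4l-5)_4/(4l'-1)_4\le((l-1)/l')^4$, it also follows that
$\delta_{i,e}\le\alpha(k,l)$.

If $m\le37$, then all $\delta_{i,e}\le1$ by Lemma~\ref{lem:U}. So each
$\sigma_i\ge0$, and $\sigma_0\ge1-\delta_{0,1}\ge0.7$.

If $m\ge38$, then $\delta_{i,e}\le1$ for $e\ge2$. Writing $\delta=\delta_{i,1}$ and
using $\delta_{i,2}\ge\delta/2$, we obtain
$$
\sigma_i\ge1-\delta+\tfrac12(1-\delta_{i,3})\,\delta^2\qquad(\nu\ge i+2).
$$
As $\delta_{i,3}\le1.28/3$, this is at least $1-\delta+0.286\,\delta^2$. That
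quadratic is always positive, and exceeds $0.24$ when $\delta\le1.09$, as is the
case for $i=0$. This proves (2). If $r=0$, then $\delta=1-S_1\le1$ and
$\delta_{0,3}\le1.1/3$, which gives $S_\nu\ge0.316$. Also
$S_2\ge1-\delta+\delta^2/2\ge0.5$.
\end{proof}

\section{Configurations in Arbitrary Length}

\begin{theorem}\label{thm:all}
Let $C$ be an extremal Type~II code of length $n$ and minimal weight $d$, and let
$4\mid w$. Then $C_w$ generates $C$ if $d+28\le w\le n-d-28$. If $n\le904$, then
$C_w$ generates $C$ whenever $d<w<n-d$.
\end{theorem}

\begin{proof}
By \eqref{eq:sym} it suffices to show that $|f_w(v)|<A_w$ for $v\notin C$ and
$w\le n/2$. We combine Theorem~\ref{thm:estimate} with Lemma~\ref{lem:kraw},
\eqref{eq:Gamma}, and Propositions \ref{prop:M} and~\ref{prop:S}.
If $s=1$, then $|f_w(v)|/A_w\le2/3$.

The condition $n\le904$ means that $m\le37$. In that case, for $\nu\ge1$, the ratio
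$|f_w(v)|/A_w$ is at most
$$
\frac49+\frac98\cdot\frac{0.3}{0.7}<1\quad(s=2),\qquad\quad
\frac8{27}+\frac98\cdot\frac{7/16}{0.7}=\frac{1727}{1728}\quad(s\ge3).
$$
For $m\ge38$ and $\nu\ge7$ it is at most
$$
\frac49+\frac98\cdot\frac{0.002}{0.24}<1\quad(s=2),\qquad\quad
\frac8{27}+\frac98\cdot\frac{0.12}{0.24}<1\quad(s\ge3).\qedhere
$$
\end{proof}

\begin{theorem}\label{thm:two}
Every extremal Type~II code is generated by its words of weights $d$ and $d+4$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:all} we may assume that $m\ge38$, so that $\zeta<0.002$.
Suppose that $v\notin C$ is orthogonal to both shells, and put $N'=N-2\eps$.
By \eqref{eq:diff},
$$
\bigl(1-K(d+4)\bigr)A_{d+4}+N'\bigl(1-K(d)\bigr)A_d
=\gamma^*_{m+2}(v)-\bar\gamma_{m+2}\le\theta\Gamma/\zeta .
$$
We have $s\ge2$, because $f_d(v)\le\frac23A_d$ when $s=1$. Hence $|K|\le4/9$, and
$\frac59(S_1+N'\zeta)\le\frac98\theta<0.5$. But
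$S_1+N'\zeta\ge1-3\zeta>0.99$ by Proposition~\ref{prop:S}, a contradiction.
\end{proof}

\subsubsection*{Examples}
Two familiar constructions show that $C_d$ alone need not generate $C$.
The words of weight $4$ in $d_{16}^+$ generate only $d_{16}$. For $n=40$, start
from a Hermitian self-dual $[10,5,4]$ code over $\F_4$. Identify $\F_4$ with the
even words of length~$4$ modulo $1111$, and take the preimage
$C'\subset\F_2^{40}$. This is a Type~II code whose only words of weight $4$ are ten
disjoint tetrads. Let $u$ be a word of weight $12$ meeting each tetrad in an odd
number of places, and let $C''=C'\cap u^\perp$. Then $C=C''\cup(u+C'')$ is
an extremal Type~II code. Every word of $u+C''$ has weight at least $10$, so
$C_8\subset C''$.

\section{Configurations in Lengths Divisible by $24$}

In this section $r=0$. Our aim is the following result.

\begin{theorem}\label{thm:24}
If $C$ is an extremal Type~II code of length $24m$, then $C_w$ generates $C$ for
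every multiple $w$ of $4$ with $4m+4\le w\le20m-4$.
\end{theorem}

The difficulty lies in the weights $d+4$ and $n-d-4$, because $S_1$ is barely
positive as $m$ approaches $153$. We need sharper bounds on $\gamma_k^*$ and
$\bar\gamma_{m+1}$.

\subsection{Preliminaries}
By \eqref{eq:Ad} and \eqref{eq:beta}, the ratios
$\beta^0_m/A_d=6(5m-1)(4m+4)_4/(24m)_5$ and $\beta/A_d$ decrease with $m$, and so
does $\zeta=(4m+8)_4/(20m-4)_4$. By Proposition~\ref{prop:S}, $S_1$ decreases for
$m\ge38$. We shall use the following values.
\begin{equation}\label{eq:values}
\begin{array}{c|ccc}
m\ge&\beta^0_m/A_d\le&\zeta\le&\beta/A_d\le\\\hline
3&0.00219&&\\
38&0.001036&0.00195&0.00323\\
120&0.000987&0.001705&
\end{array}
\qquad\quad
\begin{array}{c|c}
38\le m\le&S_1\ge\\\hline
119&0.22\\
127&0.17\\
153&0.00435
\end{array}
\end{equation}

\begin{lemma}\label{lem:far}
We have $\Gamma\le300\,\beta^0_m$. If $v$ has odd weight, then
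$$504\,\gamma^*_{m+1}(v)-\gamma^*_{m+2}(v)\le98400\,\beta^0_m .$$
\end{lemma}

\begin{proof}
Put $T=y^2$ and $\rho=64T(1+T)^2/(1-T)^4$. By \eqref{eq:kappa},
$$
\kappa_{m+i}(j)=[y^{4m-j}]\,(1+y)^4\rho^i\,(1-y^4)^{-4m-1}.
$$
In particular $\kappa_m(j)\ge0$, so $\gamma^*_m(v)\le\gamma_m(v)=\beta_m^\eps$.
Note that $\beta^1_m=\frac23\beta^0_m$.

Let $d/2\le j\le4m$, and write $4m-j=4I+c$ with $0\le c\le3$. The numbers
$b_e=\binom{4m+e}e$ satisfy $b_{e-1}\le b_e/9$ for $e\le I$, because $I\le m/2$.
So if $\Psi=\sum_{c=0}^3y^c\Psi_c(y^4)$ has nonnegative coefficients, then
\begin{equation}\label{eq:ninth}
[y^{4m-j}]\,\Psi\,(1-y^4)^{-4m-1}\le\Psi_c(\tfrac19)\,b_I
 \le\Psi_c(\tfrac19)\,\kappa_m(j)\big/\tbinom4c .
\end{equation}
Take $\Psi=(1+y)^4\rho$. Since $\rho$ equals $192$ at $T=\frac13$ and $-3$ at
$T=-\frac13$, the values $\Psi_c(\frac19)$ are $300$, $508$, $892$, $1548$.
Thus $\kappa_{m+1}(j)/\kappa_m(j)$ is at most $300$ for even $j$ and at most $387$
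for odd $j$. As $\frac23\cdot387<300$ and $\beta\le4\beta^0_m$, the first claim follows.

For the second, the odd part of $(1+y)^4$ is $4y(1+T)$, and
\begin{multline*}
(1+T)(504\rho-\rho^2)=64\,(504T+3464T^2+11768T^3+26248T^4\\
+40056T^5+28424T^6-68744T^7-\cdots).
\end{multline*}
All later coefficients are negative. Indeed the coefficients of $(1+T)\rho$ form a
log-concave sequence, so the ratio $[T^e](1+T)\rho^2\big/[T^e](1+T)\rho$ increases
with~$e$. We discard the negative terms and apply \eqref{eq:ninth}. The case
$c=3$ gives the larger bound, and we find that for odd $j\ge d/2$
$$
504\,\kappa_{m+1}(j)-\kappa_{m+2}(j)
\le64\bigl(504+\tfrac{11768}9+\tfrac{40056}{81}\bigr)\kappa_m(j)\le147600\,\kappa_m(j).
$$
Multiplying by $B_j(v)$ and summing completes the proof.
\end{proof}

\begin{lemma}\label{lem:near}
If $m\ge38$ and $s<d/2$, then $K_s(d+4)>0$ and $\bar\gamma_{m+1}\le\beta$.
\end{lemma}

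\begin{proof}
For $w\in\{d,d+4\}$ and $j\le2m$ we have $n-2w-2j\ge(n-j)/2$. Induction with
\eqref{eq:kraw} then shows that $K_{j+1}(w)\ge K_j(w)/2>0$.

Write $\kappa=\kappa_{m+1}$. Summing over all integers $j$, we have
$$
F(y):=\sum_j\kappa(j)y^{-j}=64\,y^{2-4m}(1+y)^4(1-y^2)^{-4m-5}(1+y^2)^{1-4m}.
$$
The number $(n-j)\kappa(j+1)-(n-2d)\kappa(j)+j\kappa(j-1)$ is the coefficient of
$y^{-j}$ in
\begin{align*}
\bigl(y^{-1}+(n+1)y-(n-2d)\bigr)F-(1-y^2)F'
&=\frac{(4m-1)(1-y)^4}{y(1+y^2)}\,F\\
&=\frac{64(4m-1)\,y^{1-4m}}{(1-y^2)(1-y^4)^{4m}},
\end{align*}
and so is nonnegative. Comparing with \eqref{eq:kraw}, we get by induction that
$\kappa(j+1)/\kappa(j)\ge K_{j+1}(d)/K_j(d)$ for $0\le j\le2m$. Since
$\kappa(0)=\gamma_{m+1}(0)=A_d+\beta$, it follows that $\kappa(s)\ge K_s(d)A_d$.
On the other hand, averaging $\gamma_{m+1}(u)=f_d(u)+\beta^\eps_{m+1}$ over the
words $u$ of weight $s$ gives
$\kappa(s)+\bar\gamma_{m+1}=K_s(d)A_d+\beta^\eps_{m+1}$.
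\end{proof}

\subsection{Proof of Theorem~\ref{thm:24}}
The cases $m\le2$ are in \cite{Har14}, so assume that $m\ge3$. Let $v\notin C$.
If $s\le5$, then \eqref{eq:diff} gives $|f_w(v)|\le\frac23A_w$; and every $A_w$ in
question is positive, by Proposition~\ref{prop:S} and \eqref{eq:values}.
We may thus assume that $s\ge6$, so that $|K(w)|\le16/81<0.198$.

\subsubsection*{The weights with $\nu\ne1$}
By Lemma~\ref{lem:far} and \eqref{eq:values}, $\Gamma/A_d\le0.66$. As $M_0=S_0=1$,
\eqref{eq:estimate} gives $|f_d(v)|<A_d$. In view of Theorem~\ref{thm:all} we may now
assume that $m\ge38$, and then $\Gamma/A_d\le0.311$. From \eqref{eq:table},
\eqref{eq:Mcrude}, and Proposition~\ref{prop:M} we get $M_2\le1.24$, $M_3\le0.781$,
and $M_\nu\le0.69$ for $\nu\ge4$. By Proposition~\ref{prop:S}, $M_\nu/S_\nu\le2.48$
for all $\nu\ge2$. Hence
$$|f_w(v)|/A_w\le0.198+0.311\cdot2.48<1 .$$

\subsubsection*{The weight $d+4$}
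Let $w=d+4$ and $N'=N-2\eps$. Then $A_w=S_1A_d/\zeta$, and \eqref{eq:diff} reads
\begin{equation}\label{eq:second}
f_w(v)=K(w)A_w+\bigl(\gamma^*_{m+2}(v)-N'\gamma^*_{m+1}(v)\bigr)
 +\bigl(N'\bar\gamma_{m+1}-\bar\gamma_{m+2}\bigr).
\end{equation}
The last bracket lies between $-\theta\beta/\zeta$ and $N\beta$. For $s<d/2$ this
follows from Lemmas \ref{lem:growth} and~\ref{lem:near}, and for $s\ge d/2$ from
the discussion of \eqref{eq:betaterm}. The first bracket is at most
$\max(0,\theta/\zeta-N')\Gamma$. Recall also that $N\zeta\le\Lambda_1\le1.036$.

If $N'\zeta\ge\theta$, we obtain
$$
\frac{f_w(v)}{A_w}\le0.198+\frac{1.036\cdot0.00323}{0.00435}<0.97 .
$$
If $N'\zeta<\theta$, then $S_1\ge1-\theta-3\zeta>0.5$, and
$$
\frac{f_w(v)}{A_w}\le0.198+\frac{1.036\cdot0.00323+0.311\,\theta}{0.5}<0.5 .
$$

\subsubsection*{The weight $n-d-4$}
By \eqref{eq:sym}, it remains only to exclude the equality $f_w(v)=-A_w$ for
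$w=d+4$ and $v$ of odd weight.

Suppose first that $m\le127$, so that $N'=4m-4\le504$. By Lemmas \ref{lem:far}
and~\ref{lem:near}, \eqref{eq:second} gives
$$
-\frac{f_w(v)}{A_w}\le\frac1{S_1}\cdot\frac{98400\,\zeta\beta^0_m+\theta\beta}{A_d}.
$$
By \eqref{eq:values}, the second factor is less than $0.201$ for $m\ge38$, and less
than $0.168$ for $m\ge120$. It is therefore less than $S_1$, as required.

For $128\le m\le153$ we argue modulo $2^9$. By \eqref{eq:kappa}, every
$\kappa_{m+2}(j)$ is divisible by $2^{12}$, and $\kappa_{m+1}(j)$ is divisible by
$2^8$ for odd $j$. So is $\kappa_{m+1}(0)$, because the odd part of
$(1+6T+T^2)(1+T)^6$ is $12T+116T^3+116T^5+12T^7$. Since $N$ is even, the
$\gamma_k$ contribute nothing modulo $2^9$ to the expansions \eqref{eq:expand} of
$f_w(v)$ and of $A_w=f_w(0)$. Adding the remaining four terms
\eqref{eq:betaterm}, we find that
$$
f_w(v)+A_w\equiv\frac{2\,(5m-1)!}{(m+2)\,m!\,(4m-3)!}
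=\frac{16(4m-1)(2m-1)}{5(m+2)}\binom{5m}m\pmod{2^9}.
$$
By Kummer's theorem, the $2$-adic valuation of $\binom{5m}m$ is the number of carries
in the binary addition of $m$ and $4m$. Here $m=128+m'$ with $5m'<128$, so carries can
arise only from the places $2^2,\dots,2^5$. The right-hand side thus has valuation at
most $8$, and $f_w(v)+A_w\ne0$. By \eqref{eq:zhang} no further values of $m$ occur,
and the proof is complete. \qed

\section{The Minimal Shell in Lengths $80$ and $104$}

When $r=1$ the coefficients $\kappa_m(j)$ take both signs, so the argument of
Lemma~\ref{lem:far} is not available. In lengths $80$ and $104$, where the extended
quadratic residue codes are extremal, we can bound the negative terms directly.

\begin{theorem}\label{thm:80}
An extremal Type~II code of length $80$ or $104$ is generated by each of its
nontrivial shells, and in particular by its words of minimal weight.
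\end{theorem}

\begin{proof}
By Theorem~\ref{thm:all}, \eqref{eq:sym}, and \eqref{eq:Gamma}, we need only rule out
$f_d(v)=A_d$ for $v\notin C$. If such a $v$ had odd weight, then
$\gamma_{m+1}(v)=A_d+\beta^1_{m+1}$ would be divisible by $64$. But this number is
$97565+1365$ for $n=80$ and $1138150+15504$ for $n=104$, and neither is divisible
by~$4$. So $v$ has even weight, and $s\ge4$ by Theorem~\ref{thm:estimate}.
Proposition~\ref{prop:expand} gives $\gamma_k(v)=\gamma_k(0)$ for $k=m+1$ and $k=m$.
We write these out in terms of $B_j=B_j(v)$, noting that $B_6\le1$.

For $n=104$ the two equations are
\begin{align*}
B_{16}+10B_{14}+52B_{12}+254B_{10}+913B_8+3244B_6+9584B_4&=72709,\\
B_{18}+4B_{16}+9B_{14}+80B_{12}+B_{10}+836B_8-551B_6+6080B_4&=34580 .
\end{align*}
Three times the first minus five times the second gives
$757B_{10}+12487B_6\ge45227$. This is impossible, since the words of weight $10$ in
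$v+C$ are disjoint and so $B_{10}\le10$.

For $n=80$ they are
\begin{align*}
B_{12}+10B_{10}+48B_8+214B_6+711B_4&=6240,\\
B_{14}+4B_{12}+5B_{10}+64B_8-29B_6+540B_4&=3200 .
\end{align*}
If $B_6=0$, three times the first minus four times the second gives $B_{10}\ge592$.
If $B_6=1$, then $B_4=B_8=0$, and four times the first minus the second gives
$B_{10}\ge597$. Now two distinct words of weight $10$ in $v+C$ meet in $0$ or $2$
coordinates. So any two coordinates lie in at most $\lfloor78/8\rfloor=9$ of these
words, and any one coordinate lies in at most $1+9\cdot8=73$ of them. Hence
$B_{10}\le80\cdot73/10=584$, a contradiction.
\end{proof}

\subsubsection*{Remarks}
Theorem~\ref{thm:24} settles the generation problem for $24\mid n$. For the other
lengths, two families of cases are not decided here. The first consists of the shells
with $1\le\nu\le6$, and their complements, for $n>904$. The second consists of the
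extreme shells $C_d$ and $C_{n-d}$ for $n=64$, $n=88$, and $n\ge112$.

For $n=24m+16$ the second family involves an existence question. Suppose that there
is a singly even self-dual code of length $n$ and minimal weight $4m+2$ whose
shadow~\cite{CS90} has minimal weight $4m+8$. Then its two doubly even neighbors are
extremal, and all their minimal words lie in their common subcode of index~$2$.
A proof that $C_d$ always generates $C$ in such a length must therefore exclude
these singly even codes.

\end{document}
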